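\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fb}{{\mathfrak b}}

\begin{document}

\title{Torus quotients and new Betti numbers of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prescribe the Betti numbers of an $n$-dimensional complex projective manifold in all degrees other than $n$. Apart from the conditions imposed by Hodge theory and Poincar\'e duality, we only require $b_{2p}-b_{2p-2}\geq 3\lceil\log_2(n/p)\rceil$ for $1\leq p<n/2$. An earlier theorem of Schreieder requires a bound of order $pn^2$. Our manifolds come from quotients of complete intersections by tori, and their Betti numbers are read off from fixed loci.
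\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of a smooth complex projective variety of dimension $n$ obey three classical rules. They satisfy Poincar\'e duality, $b_j$ is even when $j$ is odd, and the primitive Betti numbers $l_j:=b_j-b_{j-2}$ are non-negative for $j\leq n$. The construction problem, surveyed by Simpson in \cite{Si04}, asks which sequences with these properties really occur. The middle degree is subject to delicate inequalities already for surfaces, so it is natural to begin with $b_0,\dots,b_{n-1}$. Even there, some condition on the even degrees has to be added. For instance, if $n\geq2$ and $b_1>0$, then $l_2>0$, since a non-zero holomorphic $1$-form $\omega$ gives a non-zero class $\omega\wedge\bar\omega$ of square zero. The question is how small such a condition can be made.

We show here that a logarithmic condition is enough. By Theorem \ref{thm:main}, a sequence $b_0=1,b_1,\dots,b_{n-1}$ obeying the classical rules occurs in dimension $n$ as soon as
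$$l_{2p}\geq 3\lceil\log_2(n/p)\rceil\qquad (1\leq p<n/2).$$
The construction uses fewer than $6n$ auxiliary primitive classes in all, a bounded number per degree on average (Remark \ref{rm:main}). The closest earlier work is that of Schreieder \cite{Sc15}. Using quotients of products of curves, he reached the same conclusion when $l_{2p}$ exceeds an explicit quantity of order $pn^2$. His results also control Hodge numbers, which we do not try to prescribe. Other forms of the construction problem are treated in \cite{KS13} (linear relations), \cite{Ar14} (Hodge substructures) and \cite{PS19} (Hodge numbers modulo an integer). For projective toric orbifolds there is a complete answer (\cite{St80}, \cite{BL81}), but these have no odd cohomology, and their primitive Betti numbers satisfy Macaulay's growth conditions.

Our starting point is a complete intersection with a torus action. Each stratum of a Bia{\l}ynicki-Birula type decomposition adds the cohomology of a fixed locus to the primitive cohomology of the quotient, with a shift in degree. This mechanism is well known (\cite{BB73}, \cite{AB83}, \cite{Ki84}; see also \cite{Th96}, \cite{HR15}). Modulo the torus, the fixed loci that we vary are finite sets and hyperelliptic curves. If one degree is adjusted at a time, each adjustment costs a divisor class together with its powers. The new ingredient is the system of equations (\ref{eq:F}), which adjusts a whole arithmetic progression of degrees between roughly $j$ and $2j$ at that same cost. It is smooth because its Jacobian contains a triangular Toeplitz matrix. At the end, the quotient singularities are removed by the covering trick of Kawamata \cite{Ka81} and Kresch--Vistoli \cite{KV04}, which does not affect cohomology below the middle degree.

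This falls short of a full solution of the construction problem. We do not control $b_n$, and we do not know whether the logarithm can be replaced by a constant.

\medskip
\noindent
{\bf Notations and conventions.} Varieties are defined over $\C$, and cohomology has rational coefficients.

$P(X):=\sum_j b_j(X)t^j$, and $P_G(X):=\sum_j \dim H^j_G(X)\,t^j$ if a torus $G$ acts on $X$;

$l_j:=b_j-b_{j-2}$, where $b_{-2}=b_{-1}=0$, so that $\sum_j l_j(X)t^j=(1-t^2)P(X)$;

a function $u$ has {\it weight} $\chi$ if $u(g\cdot p)=\chi(g)u(p)$ for all $g\in G$;

$(\alpha,\beta)$ denotes the character $(\lambda,\mu)\mapsto\lambda^\alpha\mu^\beta$ of $\Gm^2$.

\section{Equivariant cohomology and Betti numbers of smooth coverings}\label{ss:tools}

Let $G$ be a torus acting on a smooth variety $S$. We use the following standard facts (see \cite{Lu73}, \cite{Ki84}).

(A) Suppose that all stabilizers are finite and that $\pi:S\to Z$ is an affine morphism which is a geometric quotient. Then $H^*(Z)\cong H^*_G(S)$. The variety $Z$ has finite quotient singularities, so its open subsets satisfy Poincar\'e duality. If the action is free, then $Z$ is smooth.

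(B) Removing a closed invariant subset of codimension at least $N$ from $S$ does not change $H^j_G(S)$ for $j\leq 2N-2$.

The next statement is a form of the Atiyah--Bott criterion \cite[Proposition 13.4]{AB83}.

\begin{theorem}\label{thm:AB}
Let $\Sigma\subset S$ be a smooth closed invariant subvariety of pure codimension $c$. Let $\rho:\Gm\to G$ be a non-trivial one-parameter subgroup whose action on $\Sigma$ extends to a morphism $\A^1\times\Sigma\to\Sigma$, and let $\Sigma_0\subset\Sigma$ be its fixed locus. Suppose that $\rho$ has no zero weight on the normal bundle of $\Sigma$ at the points of $\Sigma_0$. Then
$$P_G(S)=P_G(S\setminus\Sigma)+t^{2c}P_G(\Sigma_0).$$
\end{theorem}

\begin{proof}
The extended action is an equivariant deformation retraction of $\Sigma$ onto $\Sigma_0$. Write $G=\rho(\Gm)\times G'$. Then $H_G^*(\Sigma)=H^*_{G'}(\Sigma_0)[h]$ with $\deg h=2$. On each component of $\Sigma_0$, the equivariant Euler class of the normal bundle is a polynomial of degree $c$ in $h$ whose leading coefficient is a non-zero rational number. So it is not a zero divisor. Hence the Gysin maps $H_G^{j-2c}(\Sigma)\to H_G^j(S)$ are injective, and the Gysin sequence breaks into short exact sequences.
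\end{proof}

Below the middle degree, there is no loss in working with singular quotients. The covering in the next proof is the one of \cite{Ka81}; compare \cite{KV04}.

\begin{theorem}\label{thm:cover}
In the situation of {\rm (A)}, suppose that $Z$ is connected and projective of dimension $D>n\geq1$. Then there is a smooth connected projective variety $X$ of dimension $n$, with ample canonical bundle, such that $b_j(X)=b_j(Z)$ for all $j<n$.
\end{theorem}

\begin{proof}
Let $\chi_1,\dots,\chi_c$ be a basis of the character group of $G$. Let $\cO_S(\chi_i)$ be the trivial line bundle linearized by $\chi_i$. Choose $e\geq 2$ divisible by the orders of all stabilizers. The stabilizers act trivially on the fibres of $\cO_S(\chi_i)^{\otimes e}$, so this bundle is $\pi^*M_i$ for a line bundle $M_i$ on $Z$ (\cite[Th\'eor\`eme 2.3]{DN89}). Choose a line bundle $A$ on $Z$ such that every $M_i\otimes A^{\otimes e}$ is very ample, and put $L_i:=\cO_S(\chi_i)\otimes\pi^*A$.

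Take general sections $\sigma_{i,0},\dots,\sigma_{i,D}$ of $M_i\otimes A^{\otimes e}$. For fixed $i$ they have no common zero. By Bertini's theorem, all their zero divisors together pull back to a simple normal crossing divisor on $S$. We extract the roots
$$u_{i,j}^e=\pi^*\sigma_{i,j},\qquad u_{i,j}\in L_i,$$
one after another. This gives a tower $S'=S_N\to\dots\to S_0=S$ of smooth $G$-varieties. The quotients $Z_\nu:=S_\nu/G$ are finite over $Z$ and of pure dimension $D$. At a point of $S'$, for every $i$ some $u_{i,j}$ is non-zero, so the stabilizer lies in the kernel of every $\chi_i$. Thus $G$ acts freely on $S'$, and $Z_N$ is smooth and projective.

The group of $e$-th roots of unity acts on $Z_\nu$ with quotient $Z_{\nu-1}$. It fixes pointwise the locus $\Delta$ where the last root vanishes. The complement $Z_\nu\setminus\Delta$ is finite over the complement of an ample divisor in $Z$, so it is affine. By Artin vanishing and Poincar\'e duality, $H^j_c(Z_\nu\setminus\Delta)=0$ for $j<D$. For such $j$, the space $H^j(Z_\nu)$ therefore injects into $H^j(\Delta)$, and the roots of unity act trivially on it. It follows that $H^j(Z_\nu)=H^j(Z_{\nu-1})$.

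Hence $b_j(Z_N)=b_j(Z)$ for $j<D$; in particular $Z_N$ is connected. Let $X\subset Z_N$ be the intersection of $D-n$ general hypersurfaces of large degree. The assertion follows from the Lefschetz hyperplane theorem and adjunction.
\end{proof}

\section{Torus actions on complete intersections and new Betti numbers}

We first attach a smooth $\Gm^2$-variety to a small set of numerical data. Several such varieties will then be placed over distinct points of a curve, so that their contributions to cohomology add up.

\begin{definition}
A {\it block} is a tuple of integers $\fb=(a,k,s;\varepsilon_1,\dots,\varepsilon_k)$ with
$$a\in\{0,1\},\qquad k\geq1,\qquad s\geq(a+1)(k-1),\qquad\varepsilon_m\geq0,$$
where all $\varepsilon_m$ are even if $a=1$. We put
$$c_m:=1+s+(a+1)(k-m)\quad(1\leq m\leq k),\qquad R:=s+(a+1)k,$$
and
\begin{equation}\label{eq:Q}
Q_\fb:=\sum_{p=1}^{R}t^{2p}+\sum_{m=1}^k\varepsilon_m\,t^{2c_m+a}.
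\end{equation}
The numbers $2c_m+a$ are called the {\it free degrees} of $\fb$.
\end{definition}

We fix a block $\fb$ until the end of the proof of Lemma \ref{lem:smooth}. For $1\leq m\leq k$, define a polynomial $f_m=\sum_{i=0}^{a+1}x_{m,i}^{D_{m,i}}$ in the variables $x_m=(x_{m,0},\dots,x_{m,a+1})$ by
$$f_m:=\begin{cases}
x_{m,0}^{2k(\varepsilon_m+1)}+x_{m,1}^{\varepsilon_m+1}&\text{if }a=0,\\[2pt]
x_{m,0}^{2k(\varepsilon_m+2)}+x_{m,1}^{(2k+1)(\varepsilon_m+2)}+x_{m,2}^{2}&\text{if }a=1.
\end{cases}$$
Note that $D_{m,i}\geq 2k$ for $i\leq a$. Let $d$ be a common multiple of all the $D_{m,i}$. Put $\widehat C_m:=\{f_m=0\}\setminus\{0\}\subset\C^{a+2}$, and let $C_m$ be its quotient by the action of $\Gm$ with weights $d/D_{m,i}$.

\begin{lemma}\label{lem:C}
At every point of $\widehat C_m$ we have $df_m\neq0$, and $x_{m,i}\neq0$ for some $i\leq a$. Moreover, $P(C_m)=1+\varepsilon_m$ if $a=0$, and $P(C_m)=1+\varepsilon_mt+t^2$ if $a=1$.
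\end{lemma}

\begin{proof}
The first sentence is clear. If $a=0$, the function $x_{m,1}/x_{m,0}^{2k}$ identifies $C_m$ with the set of $(\varepsilon_m+1)$-th roots of $-1$.

Let $a=1$ and write $\varepsilon_m=2g$. Then $C_m$ is a curve in the weighted projective plane with weights $2k+1$, $2k$ and $2k(2k+1)(g+1)$. The monomials of degree divisible by $2k(2k+1)$ are exactly the monomials in
$$X_0=x_{m,0}^{2k},\qquad X_1=x_{m,1}^{2k+1},\qquad X_2=x_{m,2}.$$
So $C_m$ is isomorphic to the curve $X_0^{2g+2}+X_1^{2g+2}+X_2^2=0$ in $\P(1,1,g+1)$, which is smooth of genus $g$.
\end{proof}

\begin{notation}
Besides the $x_{m,i}$, we introduce a variable $\xi$ and a vector $v$ of $s$ variables. Of the latter, $(a+1)(k-1)$ are named $v_{j,i}$ with $1\leq j\leq k-1$ and $0\leq i\leq a$. We let $\Gm^2$ act with the weights in Table \ref{tab:weights}. The {\it slope} of a variable of weight $(\alpha,\beta)$ is $\alpha/\beta$. For $1\leq m\leq k$, let $U_m$ be the set consisting of $\xi$, all entries of $v$, and all $x_{q,i}$ with $q>m$ and $i\leq a$.
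\end{notation}

\begin{table}[ht]
\caption{Weights of the variables of a block}\label{tab:weights}
\begin{center}
{\small
\begin{tabular}{|c|c|c|}
\hline
variable & weight $(\alpha,\beta)$ & slope\\
\hline
$\xi$ & $(1,0)$ & $+\infty$\\
\hline
$v_{j,i}$ & $d\cdot(j,j)$ & $1$\\
\hline
other entries of $v$ & $d\cdot(1,1)$ & $1$\\
\hline
$x_{m,i}$ & $(d/D_{m,i})\cdot(m,m+k)$ & $m/(m+k)$\\
\hline
$y_{m,u}$ (defined below) & $\alpha\leq0<\beta$ & $\leq0$\\
\hline
\end{tabular}}
\end{center}
\end{table}

\begin{lemma}\label{lem:exp}
Let $u\in U_m$ have weight $(\alpha,\beta)$. Then there is a positive integer $N=N(m,u)$ with $N\alpha\geq dm$ and $N\beta<d(m+k)$.
\end{lemma}

\begin{proof}
For $u=\xi$, take $N=dm$. If $u$ is an entry of $v$, of weight $d\cdot(j,j)$, we need $m\leq Nj<m+k$. This is possible because $j\leq k$. If $u=x_{q,i}$, we need
$$\frac mq\leq\frac N{D_{q,i}}<\frac{m+k}{q+k}.$$
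This is possible because the interval has length
$$\frac{k(q-m)}{q(q+k)}\geq\frac1{2k}\geq\frac1{D_{q,i}}.$$
In each case the lower bound forces $N>0$.
\end{proof}

For every $m$ and every $u\in U_m$ of weight $(\alpha,\beta)$, we introduce a variable $y_{m,u}$ of weight $d\cdot(m,m+k)-N(m,u)\cdot(\alpha,\beta)$. By Lemma \ref{lem:exp}, this agrees with the last row of Table \ref{tab:weights}. Let $\A_\fb$ be the affine space with coordinates $\xi,v,x,y$. For $1\leq m\leq k$, put
\begin{equation}\label{eq:F}
F_m:=f_m(x_m)+\sum_{q=1}^{m-1}\sum_{i=0}^{a}v_{m-q,i}\,x_{q,i}^{D_{q,i}}+\sum_{u\in U_m}y_{m,u}\,u^{N(m,u)}.
\end{equation}
Every monomial of $F_m$ has weight $d\cdot(m,m+k)$. So $\Gm^2$ acts on
$$W:=\{F_1=\dots=F_k=0,\ (\xi,v,x)\neq0\}\subset\A_\fb.$$
Sorting points by the largest slope of a non-zero coordinate, we decompose $W$ into the locally closed subschemes
\begin{align*}
W^\xi&:=W\cap\{\xi\neq0\},\\
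W^v&:=W\cap\{\xi=0,\ v\neq0\},\\
W^m&:=W\cap\{\xi=0,\ v=0,\ x_{m+1}=\dots=x_k=0,\ x_m\neq0\},
\end{align*}
where $1\leq m\leq k$. The piece $W^v$ is empty if $s=0$.

\begin{lemma}\label{lem:smooth}
{\rm (1)} $W$ is smooth of pure codimension $k$ in $\A_\fb$.

{\rm (2)} $W^v$ and $W^m$ are smooth, of pure codimension $1$ and $c_m$ in $W$ respectively.
\end{lemma}

\begin{proof}
(1) Let $p\in W$, and suppose that $\sum_q z_q\,dF_q=0$ at $p$, where $z_q\in\C$. The variable $y_{q,u}$ occurs only in $F_q$, where its coefficient is a power of $u$. Hence
\begin{equation}\label{eq:y}
z_q=0\quad\text{if }u(p)\neq0\text{ for some }u\in U_q.
\end{equation}
If $p$ lies in $W^\xi$ or $W^v$, this shows that all $z_q$ vanish.

Let $p\in W^m$. Then $f_m(p)=F_m(p)=0$, so by Lemma \ref{lem:C} we can fix $i\leq a$ with $x_{m,i}(p)\neq0$. For $q<m$ we have $x_{m,i}\in U_q$, and so $z_q=0$ by (\ref{eq:y}).

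For $q>m$, the variables $x_m$ occur in $F_q$ only in monomials containing an entry of $v$. Differentiating with respect to the variables $x_m$ therefore gives $z_m\,df_m(p)=0$. Thus $z_m=0$.

Suppose that some $z_q$ is non-zero, and take the smallest such $q$. Then $q>m$. Put $u:=v_{q-m,i}$. For $q'\geq q$ we have $N(q',u)(q-m)\geq q'$, so $N(q',u)\geq2$. As $u(p)=0$, the last sum in (\ref{eq:F}) does not contribute to $\partial F_{q'}/\partial u$ at $p$. We obtain
$$\frac{\partial F_{q'}}{\partial u}(p)=x_{m',i}(p)^{D_{m',i}},\qquad m':=m+q'-q.$$
This is non-zero for $q'=q$ and zero for $q'>q$. So $z_q=0$, a contradiction. Hence $dF_1,\dots,dF_k$ are linearly independent at $p$.

(2) The argument for (\ref{eq:y}) remains valid on the hyperplane $\xi=0$, which settles the case of $W^v$. The linear subspace defining $W^m$ has codimension $1+s+(a+2)(k-m)$. On it, $F_{m+1},\dots,F_k$ vanish identically. The restrictions of $F_1,\dots,F_m$ have independent differentials along $W^m$, because for these we used only derivatives with respect to $y$ and $x_m$. So $W^m$ is smooth, and its codimension in $W$ is
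$$1+s+(a+2)(k-m)+m-k=c_m.\qedhere$$
\end{proof}

Now let $\fb_1,\dots,\fb_r$ be blocks. Objects attached to $\fb_w$ carry the index $w$. Let $B$ be a smooth projective curve of genus $g$ with distinct points $o_1,\dots,o_r$, and let $\sigma_w$ be a section of $\cO_B(o_w)$ with divisor $o_w$. We write points of the total space $E$ of $\bigoplus_w\cO_B(o_w)$ as $(b,\eta_1,\dots,\eta_r)$ with $b\in B$. Define
$$Y:=\{\xi_w\eta_w=\sigma_w(b)\text{ for all }w\}\subset E\times W_1\times\dots\times W_r.$$
The torus $G:=\Gm^{r+1}$, with coordinates $(\lambda_1,\dots,\lambda_r,\mu)$, acts on $Y$. Namely, it acts on $W_w$ through $(\lambda_w,\mu)$, on $\eta_w$ with weight $\lambda_w^{-1}$, and trivially on $B$.

\begin{lemma}\label{lem:Y}
The variety $Y$ is smooth and connected, and
$$(1-t^2)P_G(Y)=1+2gt+t^2+\sum_{w=1}^rQ_{\fb_w}.$$
\end{lemma}

\begin{proof}
Where $\xi_w\neq0$, the $w$-th equation determines $\eta_w$. If $\xi_w=0$, then $b=o_w$. So at a given point this happens for at most one $w$, and for that $w$ the equation has non-zero derivative along $B$. By Lemma \ref{lem:smooth}, $Y$ is smooth of pure dimension $1+\sum_w\dim W_w$.

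The open set $Y^\circ$ on which all $\xi_w$ are non-zero is isomorphic to $B\times\prod_wW_w^\xi$. Letting $\mu$ tend to $0$ retracts it equivariantly onto $B\times\Gm^r$, where $\Gm^r$ has the coordinates $\xi_w$. Hence $(1-t^2)P_G(Y^\circ)=P(B)$.

The complement of $Y^\circ$ is the disjoint union of the closed sets $\{\xi_w=0\}$. Fix $w$, and let $W'$ be one of the pieces $W_w^v$, $W_w^m$. Its preimage in $Y$ is
$$\Sigma\cong\A^1\times W'\times\prod_{w'\neq w}W_{w'}^\xi,$$
where $\A^1$ has the coordinate $\eta_w$. By Lemma \ref{lem:smooth}, $\Sigma$ is smooth of codimension $1$ or $c_m$ respectively. For each $w$ we add these strata to $Y^\circ$ in the order $W_w^v,W_w^k,\dots,W_w^1$. At every step we get an open subset of $Y$ in which the new stratum is closed.

Let $(\alpha_0,\beta_0):=(1,1)$ if $W'=W_w^v$, and $(\alpha_0,\beta_0):=(m,m+k)$ if $W'=W_w^m$. Define $\rho:\Gm\to G$ by
$$\lambda_w=\tau^{-\beta_0},\qquad\mu=\tau^{\alpha_0},\qquad\lambda_{w'}=1\quad(w'\neq w).$$
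On a variable of $\fb_w$ of weight $(\alpha,\beta)$, it has weight $\alpha_0\beta-\beta_0\alpha$. This is negative, zero or positive according as the slope is larger than, equal to or smaller than $\alpha_0/\beta_0$. The weight of $\rho$ on $\eta_w$ is positive. For $w'\neq w$, it is zero on $\xi_{w'}$ and $\eta_{w'}$, and positive on the other variables of $\fb_{w'}$.

The variables of negative weight are exactly those whose vanishing defines $\Sigma$. So the action of $\rho$ on $\Sigma$ extends to $\A^1$. The differentials of these variables span the conormal bundle, so $\rho$ has no zero weight on the normal bundle. The fixed locus in $\Sigma$ is
$$\Sigma_0\cong\widehat C\times\Gm^{r-1},$$
where $\widehat C$ is $\C^s\setminus\{0\}$ or $\widehat C_m$ respectively. The $\lambda_{w'}$ with $w'\neq w$ act simply transitively on $\Gm^{r-1}$. The remaining two-dimensional torus acts on $\widehat C$ with one-dimensional kernel. The orbit space $C$ is a weighted projective space of dimension $s-1$ in the first case, and $C_m$ in the second. By (A), $(1-t^2)P_G(\Sigma_0)=P(C)$.

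By Theorem \ref{thm:AB}, the strata belonging to $\fb_w$ add
$$t^2(1+t^2+\dots+t^{2s-2})+\sum_{m=1}^kt^{2c_m}P(C_m)$$
to $(1-t^2)P_G(Y)$, the first summand being absent if $s=0$. By Lemma \ref{lem:C}, this is $Q_{\fb_w}$. Finally, $P_G(Y)$ has constant term $1$, so $Y$ is connected.
\end{proof}

\begin{lemma}\label{lem:proj}
For every $n\geq1$, there is a smooth connected projective variety $X$ of dimension $n$, with ample canonical bundle, such that
$$(1-t^2)P(X)\equiv1+2gt+t^2+\sum_{w=1}^rQ_{\fb_w}\pmod{t^n}.$$
\end{lemma}

\begin{proof}
Let $G$ act on $\C^{n+1}$ by the scalar $\mu$. In the vector bundle $E\times\prod_w\A_{\fb_w}\times\C^{n+1}$ over $B$, let $V$ be the closed subscheme given by the equations (\ref{eq:F}) of all the blocks and by $\xi_w\eta_w=\sigma_w$. Call a variable of a block {\it positive} if its weight $(\alpha,\beta)$ has $\alpha>0$; these are the variables $\xi,v,x$. Then $Y\times\C^{n+1}$ is the open subset of $V$ on which every block has a non-zero positive variable.

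Choose a positive integer $M$ larger than $\sum_w\beta_w/\alpha_w$ for every choice of one positive variable, of weight $(\alpha_w,\beta_w)$, from each block. Put $\theta:=\lambda_1\cdots\lambda_r\mu^M$. Let $S\subset V$ be the $\theta$-semistable locus relative to $B$, and let $S\to Z$ be the corresponding good quotient (\cite{MFK94}). A point lies in $S$ if and only if $\theta$ is a non-negative rational combination of the weights of its non-zero coordinates. Moreover, $Z$ is projective over the relative spectrum of the sheaf of $G$-invariant functions on $V$.

All coordinates other than $\xi_w$ and $\eta_w$ have positive $\mu$-weight. So the invariant monomials are the products of the $\xi_w\eta_w$, and these equal $\sigma_w$ on $V$. Hence $Z$ is projective over $B$, and thus projective.

At a point of $S$, every block has a non-zero positive variable, since $\theta$ has positive degree in each $\lambda_w$. Choose one from each block. Their weights span a hyperplane, which does not contain $\theta$ by the choice of $M$. So the weights of the non-zero coordinates have rank $r+1$, and the stabilizer is finite. Consequently $S\to Z$ is a geometric quotient. In additive notation we have
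$$\theta=\sum_w\frac1{\alpha_w}(\alpha_w\lambda_w+\beta_w\mu)+\Big(M-\sum_w\frac{\beta_w}{\alpha_w}\Big)\mu$$
for any choice of positive variables. It follows that
$$Y\times(\C^{n+1}\setminus\{0\})\subset S\subset Y\times\C^{n+1}.$$
Thus $S$ is smooth and connected. By (A) and (B), $H^j(Z)\cong H^j_G(Y)$ for $j\leq 2n$. As $\dim Y\geq r+1$, we have $\dim Z\geq n+1$. The lemma now follows from Theorem \ref{thm:cover} and Lemma \ref{lem:Y}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $b_0=1,b_1,\dots,b_{n-1}$ be integers, and put $l_j:=b_j-b_{j-2}$. Suppose that

{\rm (1)} $l_j$ is even and non-negative for every odd $j<n$, and

{\rm (2)} $l_{2p}\geq3\,(\lfloor\log_2n\rfloor-\lfloor\log_2p\rfloor)$ for $1\leq p<n/2$.

\noindent Then there is a smooth connected complex projective variety $X$ of dimension $n$, with ample canonical bundle, such that
$$b_j(X)=b_{2n-j}(X)=b_j\qquad(0\leq j<n).$$
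\end{theorem}

\begin{remark}\label{rm:main}
Condition (1) is necessary, and condition (2) holds whenever $l_{2p}\geq3\lceil\log_2(n/p)\rceil$. The proof only needs $l_{2p}\geq\gamma_p$, where $\gamma_p$ is defined in (\ref{eq:gamma}). From Table \ref{tab:blocks} one finds $\gamma_1=3\lfloor\log_2n\rfloor-1$ and $\sum_p\gamma_p\leq6n-10$. So for $n\geq3$, any odd Betti numbers satisfying (1) occur on an $n$-fold with $b_2=3\lfloor\log_2n\rfloor$ whose even Betti numbers outside the middle degree are all less than $6n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $L:=\lfloor\log_2n\rfloor-1$, so that $2^{L+1}\leq n<2^{L+2}$. We use the $3L+1$ blocks in Table \ref{tab:blocks}. Each of them satisfies $s\geq(a+1)(k-1)$. Their parameters $\varepsilon_m$ will be chosen below.

\begin{table}[ht]
\caption{The blocks used in dimension $n$}\label{tab:blocks}
\begin{center}
{\small
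\begin{tabular}{|c|c|c|c|}
\hline
$(a,k,s)$ & range of $i$ & values of $c_m$ & $R$\\
\hline
$(0,\,2^i,\,2^i-1)$ & $0\leq i\leq L$ & $2^i,\,2^i+1,\dots,2^{i+1}-1$ & $2^{i+1}-1$\\
\hline
$(1,\,2^{i-1},\,2^i-2)$ & $1\leq i\leq L$ & $2^i-1,\,2^i+1,\dots,2^{i+1}-3$ & $2^{i+1}-2$\\
\hline
$(1,\,2^{i-1},\,2^i-1)$ & $1\leq i\leq L$ & $2^i,\,2^i+2,\dots,2^{i+1}-2$ & $2^{i+1}-1$\\
\hline
\end{tabular}}
\end{center}
\end{table}

In the first row, $c_m$ takes every value from $1$ to $2^{L+1}-1$ exactly once. In the other two rows together, it takes every value from $1$ to $2^{L+1}-2$ exactly once. So each $j$ with $2\leq j\leq2^{L+2}-2$, and in particular each $j$ with $2\leq j<n$, is a free degree exactly once. Write $\varepsilon(j)$ for the corresponding parameter. Define integers $\gamma_p$ by
\begin{equation}\label{eq:gamma}
\sum_{p\geq1}\gamma_pt^{2p}:=t^2+\sum_{\fb}\sum_{p=1}^{R(\fb)}t^{2p},
\end{equation}
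where $\fb$ runs over the blocks in the table. For example, if $n=15$, the seven blocks have $R=1,3,7,2,6,3,7$, and $(\gamma_1,\dots,\gamma_7)=(8,6,5,3,3,3,2)$.

In general $\gamma_1=3L+2$. Let $2\leq p<n/2$. A block with $R\geq p$ has $2^{i+1}>p$, that is, $i\geq\lfloor\log_2p\rfloor$, and there are at most three blocks for each $i$. Therefore
$$\gamma_p\leq3\,(L+1-\lfloor\log_2p\rfloor)\leq l_{2p}\qquad(1\leq p<n/2).$$
Thus we may take $g:=b_1/2$ and
$$\varepsilon(j):=\begin{cases}
l_j&\text{if $j<n$ is odd},\\
l_j-\gamma_{j/2}&\text{if $j<n$ is even},\\
0&\text{if }j\geq n.
\end{cases}$$
These numbers are non-negative, and they are even for the blocks with $a=1$. By (\ref{eq:Q}) and (\ref{eq:gamma}), the variety $X$ of Lemma \ref{lem:proj} satisfies
$$(1-t^2)P(X)\equiv1+2gt+\sum_p\gamma_pt^{2p}+\sum_j\varepsilon(j)t^j\equiv\sum_{j<n}l_jt^j\pmod{t^n}.$$
Hence $b_j(X)=b_j$ for $j<n$. The degrees above $n$ follow by Poincar\'e duality.
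\end{proof}

\begin{remark}
The logarithm comes from the inequality $s\geq(a+1)(k-1)$, which confines the free degrees of a block to a range of ratio about $2$. That inequality provides the variables $v_{j,i}$ used in the last step of the proof of Lemma \ref{lem:smooth}(1). It is essential that the coefficient $v_{m-q,i}$ in (\ref{eq:F}) depends on $m$ and $q$ only through $m-q$. A separate variable for each pair $(m,q)$ would force $s$ to grow like $k^2$.
\end{remark}

\end{document}
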